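\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mct}{\M^{ct}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
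\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\title{The fiber products of the Torelli map with Noether--Lefschetz loci satisfy Murphy's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Drakengren showed that the fiber product of the Torelli map with a product locus in $\A_g$ is reduced. We prove that if products are replaced by products up to isogeny, then every singularity of finite type over $\Z$ occurs. This happens at smooth curves, with an isogeny factor of any fixed dimension $r\geq 4$. For an elliptic factor of degree $d$, we find the local equations of the fiber product at every point, answering a question of Drakengren. It is reduced exactly when $d=1$ or $g\leq 3$. We also show that the fiber product of the Prym map with $\A_{g_1}\times\dots\times\A_{g_k}$ is nonreduced whenever $k\geq 2$ and some $g_i\geq 2$.
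\end{abstract}

\section{Introduction}

\subsection{Noether--Lefschetz loci and the Torelli map}

We work over $\C$. Let $\A_g$ be the moduli stack of principally polarized abelian varieties of dimension $g$, and let $t\colon \Mct_g\to \A_g$ be the \textit{Torelli map}, which sends a curve $C$ of compact type to its Jacobian $J(C)$.

For $1\leq r<g$ and $d\geq 1$, let $\N_{g,r,d}$ be the stack of homomorphisms
$$\varphi\colon J\to X,\qquad J\in \A_g,\quad X\in \A_r,\quad \varphi\circ\varphi^\vee = d\cdot \mathrm{id}_X,$$
where $J$ and $X$ are identified with their duals. This stack is nonsingular, and the map $\pi\colon \N_{g,r,d}\to \A_g$ remembering $J$ is finite and unramified. Its image is a \textit{Noether--Lefschetz locus}, a union of Hecke translates of $\A_r\times \A_{g-r}$. We study the fiber product
$$
\begin{tikzcd}
Y_{g,r,d} \ar[r]\ar[d]& \N_{g,r,d} \ar[d,"\pi"]\\
\Mct_g\ar[r,"t"]&\A_g.
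\end{tikzcd}
$$
Its points are triples $(C,X,\varphi)$ with $\varphi\colon J(C)\to X$. Near such a point, $Y_{g,r,d}$ is the Hodge locus of the endomorphism $\varphi^\vee\varphi$ in the deformation space of $C$. There are two familiar cases:
\begin{itemize}
    \item For $d=1$, the map $\pi$ is the product map $\A_r\times\A_{g-r}\to\A_g$.
    \item For $r=1$, the stack $\N_{g,1,d}$ is the space $\widetilde{\mathrm{NL}}_{g,d}$ of Greer and Lian \cite{GL}. The universal curve over $Y_{g,1,d}$ is their space $\M^{ct,q}_{g,1}(\mathcal{E},d)$ of stable maps to a varying elliptic curve.
\end{itemize}

\subsection{Singularities of the fiber product}

The scheme structure of these fiber products enters into the calculation of Torelli pullbacks by excess intersection theory. Canning, Oprea and Pandharipande proved that $Y_{g,1,1}$ is reduced, and used this to show that $[\A_1\times\A_5]$ is not tautological \cite{COP}. Drakengren proved that the fiber product of $t$ with any product map is locally defined by square-free monomials \cite{Dr}. This is the basis of the excess intersection calculations in \cite{CDF}. For $r=1$ and general $d$, the Torelli pullback is a Gromov--Witten class \cite{GL}, and the cohomology classes of the loci $\N_{g,1,d}$ are the coefficients of a modular form \cite{GGI}.

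It is thus natural to ask how far the simple local structure extends beyond $d=1$. Our main result is that in general the singularities are arbitrary.

\begin{definition}
Two complete local $\C$-algebras have the same \textit{singularity type} if they become isomorphic after adjoining finitely many power series variables to each. Following Vakil \cite{V2}, we say that a collection of Deligne--Mumford stacks satisfies \textit{Murphy's law} if, for every scheme $V$ of finite type over $\Z$ and every $v\in V(\C)$, the singularity type of $\widehat{\OO}_{V_\C,v}$ occurs on one of them.
\end{definition}

\begin{theorem}\label{mainthm}
For each fixed $r\geq 4$, the fiber products $Y_{g,r,d}$ satisfy Murphy's law. Each singularity type occurs at a point $(C,X,\varphi)$ where $C$ is smooth and $X\in\A_r$ is prescribed in advance.
\end{theorem}

For example, there are Hodge loci in $\M_g$ with any given multiplicity at their generic point. The abelian variety $X$ can also be kept split. Let $\mathcal{H}_{g,d}$ be the part of $Y_{g,1,d}$ lying over $\M_g$. It is the Hurwitz space of degree $d$ covers of elliptic curves, and it is nonsingular.

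\begin{corollary}\label{hurwitz}
The fourfold fiber products $\mathcal{H}_{g,d}\times_{\M_g}\mathcal{H}_{g,d}\times_{\M_g}\mathcal{H}_{g,d}\times_{\M_g}\mathcal{H}_{g,d}$ satisfy Murphy's law.
\end{corollary}

Both results are proven in Section \ref{murphy}. We start from Vakil's theorem for deformations of surfaces. We then use the idea of Fantechi and Pardini \cite{FP}, also used in \cite{V2} for curves in projective space, that a surface can be recovered from a sufficiently ample curve on it. Our curves are complete intersections in $S\times X$, where $S$ is one of Vakil's surfaces. We show that deforming such a curve while keeping the factor $X$ of its Jacobian forces $S$ to deform with it.

\subsection{The fiber product for an elliptic factor}\label{elliptic}

Question 2 of \cite{Dr} asks for the scheme structure of $\M^{ct,q}_{g,1}(\mathcal{E},d)$, or equivalently of $Y_{g,1,d}$. In this case we can write down all the equations. A point $(C,E,\varphi)\in Y_{g,1,d}$ corresponds to a map $f\colon C\to E$ of degree $d$, up to translation.

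\begin{definition}\label{ghost}
A \textit{ghost} of $f$ is a connected component $Z$ of the union of the irreducible components of $C$ contracted by $f$. We attach the following data to $Z$:
\begin{itemize}
    \item its arithmetic genus $h=h_Z$,
    \item the nodes $q_1,\dots,q_n$ joining $Z$ to the rest of $C$,
    \item the ramification index $\mu_i$ of $f$ on the noncontracted branch at $q_i$.
\end{itemize}
\end{definition}

Let $\mathcal{Z}\to B$ be the Kuranishi family of the stable pointed curve $(Z,q_1,\dots,q_n)$. Choose fiber coordinates $z_i$ centered at the marked points, and a frame $\omega_1,\dots,\omega_h$ of the Hodge bundle over $B$. Introduce variables $s_i$ and $a_{i,j}$ for $1\leq i\leq n$ and $1\leq j<\mu_i$, and set
$$P_i(x)=x^{\mu_i}+a_{i,\mu_i-1}x^{\mu_i-1}+\dots+a_{i,1}x.$$
We define
\begin{equation}\label{RZ}
R_Z=\frac{\widehat{\OO}_B[[s_i,a_{i,j}]]}{(\rho_1,\dots,\rho_h)},\qquad \rho_l=\sum_{i=1}^n\Res_{z_i=0}\, P_i\Big(\frac{s_i}{z_i}\Big)\,\omega_l.
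\end{equation}

\begin{theorem}\label{equations}
The complete local ring of $Y_{g,1,d}$ at $(C,E,\varphi)$ is
$$\Big(\widehat{\bigotimes_{Z}}\ R_Z\Big)[[\tau_1,\dots,\tau_N]],$$
where $Z$ runs over the ghosts of $f$, and $s_i$ is a smoothing parameter for the node $q_i$. The total number of variables, including the coordinates on the spaces $B$, is $2g-2+\sum_Z h_Z$.
\end{theorem}

\begin{example}\label{fat}
Suppose that $Z$ is smooth, $n=1$, $\mu=\mu_1\leq h$, and $q_1$ is not a Weierstrass point. The $\omega_l$ then realize all jets of order $\mu-1$ at $q_1$, so
$$(\rho_1,\dots,\rho_h)=(a_1s,\ a_2s^2,\ \dots,\ a_{\mu-1}s^{\mu-1},\ s^\mu)=\bigcap_{j=1}^{\mu}(a_1,\dots,a_{j-1},s^j).$$
The component $\{s=0\}$ thus carries a chain of $\mu-1$ embedded components.
\end{example}

Local equations for stable maps of genus one to projective space were found by Hu and Li \cite{HL}. The role of the ramification at the points $q_i$ in smoothing a ghost is studied in \cite{ES,RS}. Theorem \ref{equations} says that for a one-dimensional target, the residue conditions are the exact equations in every genus. We deduce the following.

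\begin{theorem}\label{reduced}
Let $g\geq 2$ and $d\geq 1$.
\begin{enumerate}[label=(\arabic*)]
    \item The stack $Y_{g,1,d}$ is generically nonsingular.
    \item It is reduced if and only if $d=1$ or $g\leq 3$. The same holds for $\M^{ct,q}_{g,1}(\mathcal{E},d)$.
    \item It is reduced at a point whose ghosts are smooth if and only if each ghost with $h>n$ has $\mu_1=\dots=\mu_n=1$.
\end{enumerate}
\end{theorem}

By (1), Murphy's law fails for $r=1$. It does hold for the singular strata. Let $Y^{[e]}_{g,1,d}$ be the locus where the tangent space of $Y_{g,1,d}$ has dimension $e$, with the scheme structure given by the Fitting ideals of the sheaf of differentials.

\begin{theorem}\label{strata}
The strata $Y^{[e]}_{g,1,d}$ satisfy Murphy's law.
\end{theorem}

The local equations also show that for every $r$, the value $d=1$ is the only one for which reducedness holds in all genera.

\begin{proposition}\label{allr}
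For $r\geq 1$, $d\geq 2$ and $g\geq d(r-1)+4$, the stack $Y_{g,r,d}$ is not reduced.
\end{proposition}

The results of this subsection are proven in Section \ref{local}.

\subsection{The Prym map}

Let $\mathcal{P}\colon\widetilde{\mathcal{R}}_{g+1}\to\A_g$ be Beauville's extension of the Prym map \cite{Be}. Question 1 of \cite{Dr} asks whether its fiber product with a product map is reduced. We give a negative answer in Section \ref{prymsection}.

\begin{theorem}\label{prym}
Let $g=g_1+\dots+g_k$ with $k\geq 2$ and $g_i\geq 2$ for some $i$. The fiber product of $\mathcal{P}$ with $\A_{g_1}\times\dots\times\A_{g_k}\to\A_g$ is not reduced.
\end{theorem}

\subsection{Further directions}

Our results concern scheme structures, and we do not compute any new Torelli pullback classes. Two cases of the local problem also remain open. The proof of Theorem \ref{mainthm} needs an immersed surface in $X$, and our construction provides one only for $r\geq 4$.
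\begin{itemize}
   \item[]\textbf{Question A:} Which singularities occur on $Y_{g,2,d}$ and $Y_{g,3,d}$?
\end{itemize}
The nilpotents in Theorem \ref{prym} come from a tail of genus at least $2$.
\begin{itemize}
   \item[]\textbf{Question B:} Is the fiber product of the Prym map with $\A_1\times\dots\times\A_1$ reduced?
\end{itemize}

\section{Murphy's law for the fiber product}\label{murphy}

In Section \ref{term}, we describe $Y_{g,r,d}$ locally by deformations of maps. In Section \ref{divisor}, we show that restricting a map to a sufficiently ample divisor preserves the singularity type of its deformation space. We apply this repeatedly in Section \ref{mainproof}.

\subsection{Terminology}\label{term}

Throughout, $A$ is a local Artin $\C$-algebra with maximal ideal $\m_A$ and residue field $\C$. A \textit{small extension} is a surjection $A'\to A$ whose kernel $I$ satisfies $\m_{A'}I=0$. All functors below have hulls \cite{Sch}. If two of them are related by a smooth morphism, their hulls have the same singularity type.

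Let $X$ be a smooth projective variety. Fix a deformation $\XX$ of $X$ over a power series ring $\Lambda$. Let $W$ be a smooth connected projective variety and $f\colon W\to X$ a morphism. An $A$-point of the functor $\Def(f)$ consists of a local homomorphism $\Lambda\to A$, a deformation $\W$ of $W$ over $A$, and a morphism $\W\to\XX_A$ extending $f$, up to isomorphism.

Suppose that $X\in\A_r$ and that $\XX$ is its universal polarized deformation. A map $f\colon C\to X$ from a curve of compact type induces a homomorphism $\varphi\colon J(C)\to X$.

\begin{lemma}\label{albanese}
If $\varphi\varphi^\vee=d\cdot\mathrm{id}_X$, then the formal neighborhood of $(C,X,\varphi)$ in $Y_{g,r,d}$ is the quotient of $\Def(f)$ by the free action of infinitesimal translations. In particular, the two have the same singularity type.
\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be a deformation of $C$ over $A$. By biduality, a map $\mathcal{C}\to\XX_A$ is a line bundle on $\mathcal{C}\times_A\XX_A^\vee$ which is trivialized along $\mathcal{C}\times 0$ and algebraically trivial in the second direction. Such a bundle gives a homomorphism $\XX_A^\vee\to \mathrm{Pic}^0(\mathcal{C}/A)$. Since $\mathcal{C}/A$ has a section, every homomorphism arises in this way, from a bundle which is unique up to a pullback from $\XX_A^\vee$. Dualizing, maps up to translation are the same as homomorphisms $J(\mathcal{C})\to\XX_A$. The equation $\varphi\varphi^\vee=d\cdot\mathrm{id}$ persists under deformation, by rigidity of homomorphisms.
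\end{proof}

The source of the singularities is the following result \cite[Theorem 1.1, M2a]{V2}.

\begin{theorem}[Vakil]\label{vakil}
The deformation spaces $\Def(S)$ of smooth projective surfaces $S$ with very ample canonical bundle satisfy Murphy's law.
\end{theorem}

\subsection{Restriction to an ample divisor}\label{divisor}

\begin{lemma}\label{bundles}
Let $A'\to A$ be a small extension, $\W'$ a deformation of $W$ over $A'$, and $\W$ its restriction to $A$. Let $M$ be a line bundle on $W$ which extends to $\W'$ and has $H^1(W,M)=0$. Then every extension of $M$ to $\W$ lifts to $\W'$, together with all its sections.
\end{lemma}

\begin{proof}
Two extensions of $M$ to $\W$ differ by the exponential of a class in $H^1(\W,\m_A\OO_\W)$. By \cite[Th\'eor\`eme 5.5]{De}, the modules $H^i(\W',\OO_{\W'})$ are free over $A'$ and compatible with base change. The map $H^1(\W',\m_{A'}\OO_{\W'})\to H^1(\W,\m_A\OO_\W)$ is therefore obtained by tensoring the surjection $\m_{A'}\to\m_A$ with $H^1(\W',\OO_{\W'})$. Hence the line bundle lifts. The obstruction to lifting a section lies in $H^1(W,M)\otimes I=0$.
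\end{proof}

\begin{proposition}\label{cut}
Let $f\colon W\to X$ be as in Section \ref{term}. Assume that either $\dim W\geq 3$, or $\dim W=2$ and $df$ is injective at every point. Let $L$ be an ample line bundle on $W$ which extends to every deformation of $f$. For $m\gg 0$ and every smooth $D\in|L^m|$, the following hold:
\begin{enumerate}[label=(\arabic*)]
    \item $\Def(f|_D)$ and $\Def(f)$ have the same singularity type.
    \item $L|_D$ extends to every deformation of $f|_D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Def(f,D)$ be the functor of deformations of $f$ together with a flat deformation $\D\subset\W$ of $D$. We show that both forgetful maps
$$\Def(f)\longleftarrow\Def(f,D)\longrightarrow\Def(f|_D)$$
are smooth. This gives (1). It also gives (2), because a smooth morphism is surjective on $A$-points.

The left map is smooth by Lemma \ref{bundles}, since $H^1(W,L^m)=0$ for $m\gg0$.

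For the right map, let $A'\to A$ be a small extension with kernel $I$. Suppose we are given $\D\subset\W\to\XX_A$ and a lift $\D'\to\XX_{A'}$ of $\D\to \XX_A$. We must extend $\D'\to \XX_{A'}$ to a lift of $\W\to \XX_A$.

Cover $W$ by affine open sets $W_\alpha$, and choose smooth lifts $\W'_\alpha$ of $\W_\alpha$. By smoothness, the embedding $\D_\alpha\subset\W_\alpha$ lifts to $\D'_\alpha\subset\W'_\alpha$. The closed subscheme
$$V_\alpha=\W_\alpha\cup\D'_\alpha\subset\W'_\alpha$$
is the pushout of $\W_\alpha$ and $\D'_\alpha$ along $\D_\alpha$. Hence the $V_\alpha$ glue canonically, and they carry compatible maps to $\XX_{A'}$. Since $\D'$ is flat over $A'$, the ideal of $V_\alpha$ is $I\otimes\OO_W(-D)$, and its square is zero.

By smoothness of $\W'_\beta$ and of $\XX_{A'}$, the gluing maps of the $V_\alpha$ extend to isomorphisms $\psi_{\alpha\beta}$ from $\W'_\alpha$ to $\W'_\beta$ on overlaps, and the maps to $\XX_{A'}$ extend to $f'_\alpha\colon\W'_\alpha\to\XX_{A'}$. The choices of extension form torsors under sections of $T_W(-D)\otimes I$ and $f^*T_X(-D)\otimes I$ respectively. The failure of the cocycle condition for the $\psi_{\alpha\beta}$, together with the differences between $f'_\alpha$ and $f'_\beta\circ\psi_{\alpha\beta}$, is a \v{C}ech $2$-cocycle for $\mathcal{K}\otimes I$, where
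$$\mathcal{K}=\big[\,T_W(-D)\xrightarrow{\ df\ }f^*T_X(-D)\,\big]$$
is placed in degrees $0$ and $1$. If this cocycle is a coboundary, we can change the choices so that they glue to the required lift. It therefore suffices to show that $\mathbb{H}^2(W,\mathcal{K})=0$.

For a vector bundle $F$ on $W$, Serre duality and Serre vanishing give
$$H^i(W,F\otimes L^{-m})=0\qquad\text{for } i<\dim W \text{ and } m\gg0.$$
If $\dim W\geq 3$, then $H^2(T_W(-D))$ and $H^1(f^*T_X(-D))$ vanish, and so does $\mathbb{H}^2(W,\mathcal{K})$. If $\dim W=2$, then $df$ is injective with locally free cokernel $N_f$. In that case $\mathbb{H}^2(W,\mathcal{K})=H^1(N_f(-D))=0$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix a singularity type, and choose $S$ as in Theorem \ref{vakil} with $\Def(S)$ of this type. Let $X\in\A_r$, let $\Theta$ be a line bundle defining the polarization, and let $\XX/\Lambda$ be the universal polarized deformation. Set $W_0=S\times X$, with projections $p\colon W_0\to S$ and $f\colon W_0\to X$.

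\medskip
\noindent\textit{Step 1: $\Def(f)$ has the given singularity type.} We claim that the map
$$\Def(S)\times\Spf\Lambda\to\Def(f),\qquad \mathcal{S}\mapsto(\mathcal{S}\times_A\XX_A\to\XX_A)$$
is smooth. Since $f$ is smooth, the tangent and obstruction spaces of $\Def(f)$ relative to $\Lambda$ are $H^1(W_0,p^*T_S)$ and $H^2(W_0,p^*T_S)$. Our map induces the pullback maps
$$H^i(S,T_S)\to H^i(W_0,p^*T_S)=\bigoplus_{a+b=i}H^a(S,T_S)\otimes H^b(X,\OO_X).$$
They are injective. The map for $i=1$ is also surjective, because $H^0(S,T_S)=0$ for a surface of general type. The claim follows from the standard smoothness criterion.

\medskip
\noindent\textit{Step 2: Cutting down to an immersed surface.} The line bundle $L=K_S\boxtimes\Theta$ is ample. It extends to every deformation $\W$ of $f$, as the product of $\omega_{\W/A}$ with the pullback of an extension of $\Theta$ to $\XX_A$. We choose smooth connected subvarieties
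$$W_0\supset W_1\supset\dots\supset W_r$$
one at a time. Here $W_{j+1}$ is a general member of the linear system of $L^{m_j}$ on $W_j$, and $m_j$ is large enough that this system is very ample and Proposition \ref{cut} applies. This is possible since $\dim W_j=r+2-j\geq 3$ for $j<r$. All the functors $\Def(f|_{W_j})$ then have the given singularity type.

We check that $df$ is everywhere injective on the surface $W_r$. Let $\Sigma_j$ be the variety of pairs $(w,\ell)$, where $w\in W_j$ and $\ell\subset T_wW_j$ is a line in the kernel of $df$. Then $\Sigma_0=\PP(T_S)\times X$ has dimension $r+3$. A pair in $\Sigma_j$ lies in $\Sigma_{j+1}$ exactly when $W_{j+1}$ passes through $w$ and is tangent to $\ell$. These are two independent conditions on a very ample linear system. So for general $W_{j+1}$, the variety $\Sigma_{j+1}$ is empty or has dimension at most $\dim\Sigma_j-2$. Since $r+3-2r<0$ for $r\geq4$, we obtain $\Sigma_r=\emptyset$.

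\medskip
\noindent\textit{Step 3: Cutting down to a curve.} By Step 2, Proposition \ref{cut} also applies to $W_r$. It gives a smooth connected curve $C\subset W_r$ in the linear system of some $L^{m_r}$, such that $\Def(f|_C)$ has the given singularity type. Write $\theta=c_1(\Theta)$. We have
$$f_*[C]=m_0\cdots m_r\binom{r+1}{2}(K_S^2)\,\theta^{r-1}=d\,\frac{\theta^{r-1}}{(r-1)!}$$
for a positive integer $d$. The intersection form of $C$ thus restricts on $H^1(X,\Z)$ to $d$ times the form given by the principal polarization. In other words, the induced homomorphism $\varphi\colon J(C)\to X$ satisfies $\varphi\varphi^\vee=d\cdot\mathrm{id}_X$. By Lemma \ref{albanese}, the point $(C,X,\varphi)\in Y_{g(C),r,d}$ has the given singularity type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hurwitz}]
Take $X=E_1\times\dots\times E_4$, and let $\XX$ be the product of the universal deformations of the four elliptic curves. The proof above applies unchanged, and each component $C\to E_i$ of $f|_C$ has degree $d$. Modulo translations, $\Def(f|_C)$ is now the formal neighborhood of the corresponding point of the fourfold fiber product.
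\end{proof}

\section{The scheme structure for an elliptic factor}\label{local}

In Sections \ref{coordinates} and \ref{normalform}, we find a normal form for deformations of a map near a ghost and prove Theorem \ref{equations}. We study reducedness in Section \ref{redsection} and the singular strata in Section \ref{stratasection}. We use analytic germs, which is harmless for deformations of compact curves over Artin rings.

\subsection{Local coordinates}\label{coordinates}

Let $Z$ be a ghost as in Definition \ref{ghost}, and let $U$ be the germ of $C$ along $Z$. It consists of $Z$ with a disc attached at each $q_i$. Composing $f$ with a coordinate centered at $f(Z)$ gives a function $F_0$ on $U$. We choose coordinates $x_i$ on the discs so that
$$F_0=0\ \text{ on } Z,\qquad F_0=x_i^{\mu_i}\ \text{ on the $i$-th disc}.$$
Let $\Def(U,F_0)$ be the functor of pairs $(\U,F)$, where $\U$ is a flat deformation of $U$ and $F$ is a function on $\U$ extending $F_0$.

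\begin{construction}\label{plumbing}
Let $b$ be an $A$-point of the germ $B$, and let $s=(s_1,\dots,s_n)\in\m_A^n$. The \textit{plumbing} $\U_{b,s}$ is the deformation of $U$ which equals $\mathcal{Z}_b$ along $Z\setminus\{q_1,\dots,q_n\}$ and has local ring
$$A\{x_i,z_i\}/(x_iz_i-s_i)$$
at $q_i$. The pieces are glued by the coordinate $z_i$, so that $x_i=s_i/z_i$ where $z_i\neq0$.
\end{construction}

The plumbings form a miniversal deformation of $U$. Indeed, first-order deformations of $U$ form an extension of one smoothing direction for each node by $H^1(U,T_U)$. The sheaf $T_U$ consists of the vector fields on the normalization vanishing over the nodes. The discs do not contribute to its $H^1$, which is therefore the space of equisingular first-order deformations of $(Z,q_1,\dots,q_n)$. So the Kodaira--Spencer map is bijective, and the base of the family is nonsingular.

\begin{lemma}\label{functions}
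A function $F$ on $\U_{b,s}$ is equivalent to a constant $c\in A$ together with power series $u_i\in x_iA\{x_i\}$ satisfying
$$\sum_{i=1}^n\Res_{z_i=0}\,u_i\Big(\frac{s_i}{z_i}\Big)\,\omega_l=0\qquad\text{for } l=1,\dots,h.$$
\end{lemma}

\begin{proof}
The germ of $F$ at $q_i$ can be written uniquely as $u_i(x_i)+v_i(z_i)$ with $u_i(0)=0$. Since $s_i$ is nilpotent, $u_i(s_i/z_i)$ is a polynomial in $1/z_i$. Thus $F$ is given by the $u_i$ and a meromorphic function on $\mathcal{Z}_b$ with principal part $u_i(s_i/z_i)$ at $q_i$ and no other poles. By Serre duality over $A$, such a function exists precisely when the residue sums vanish. It is then determined by $c=v_1(0)$.
\end{proof}

\subsection{Local equations}\label{normalform}

Taking $u_i=P_i$ in Lemma \ref{functions}, we obtain a morphism
$$\Phi\colon\Spf R_Z[[c]]\to\Def(U,F_0).$$

\begin{proposition}\label{hull}
The morphism $\Phi$ is smooth and bijective on tangent spaces.
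\end{proposition}

\begin{proof}
Let $A'\to A$ be a small extension with kernel $I$, and let $(\U',F')$ be a lift to $A'$ of $\Phi(b,s,a,c)$. By miniversality, we may assume that $\U'=\U_{b',s'}$ for lifts $b',s'$ of $b,s$. The series $u'_i$ attached to $F'$ reduces to $P_i$ over $A$, so
$$u'_i(x_i)=x_i^{\mu_i}+\sum_{j=1}^{\mu_i-1}a'_{i,j}x_i^j+x_i^{\mu_i}\epsilon_i(x_i),\qquad \epsilon_i\in I\{x_i\}.$$
Consider the substitution
$$x_i\mapsto x_i\Big(1-\frac{\epsilon_i(x_i)}{\mu_i}\Big),\qquad z_i\mapsto z_i.$$
Since $s'_iI=0$, it preserves the relation $x_iz_i=s'_i$, and it is the identity where $z_i\neq0$. It therefore extends to an automorphism of $\U_{b',s'}$ which is the identity over $A$. It changes $u'_i$ by $-x_i^{\mu_i}\epsilon_i$ and does not change the other series. After applying it for each $i$, every $u'_i$ is a monic polynomial of degree $\mu_i$. By Lemma \ref{functions}, the tuple $(b',s',a')$ then satisfies the equations $\rho_l=0$, and $(\U',F')$ is the image of a lift of $(b,s,a,c)$. Hence $\Phi$ is smooth.

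It remains to prove injectivity on tangent spaces. Suppose that the first-order deformation $\Phi(b,s,a,c)$ is trivial. Then $b=s=0$ by miniversality, and the first-order term of $F$ equals $\xi(F_0)$ for a section $\xi$ of $T_U$. As $\xi$ vanishes at the nodes, $\xi(F_0)$ is divisible by $x_i^{\mu_i}$ on the $i$-th disc. The first-order term of $F$ on this disc is $c+\sum_{j<\mu_i}a_{i,j}x_i^j$. Hence $c=0$ and $a=0$.
\end{proof}

\subsubsection{Proof of Theorem \ref{equations}}

\begin{proof}[Proof of Theorem \ref{equations}]
We use the fact that deformations of a map to a curve are local, as in \cite[\S4]{V1}. A \textit{special locus} of $f$ is a connected component of the set where $f$ is not a local isomorphism. Fix a deformation $\mathcal{E}$ of $E$. Away from the special loci, a deformation of $f$ with target $\mathcal{E}$ has structure sheaf canonically equal to $f^{-1}\OO_{\mathcal{E}}$. So deformations of the germs of $f$ along the special loci glue uniquely to a deformation of $f$.

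Near the image of each special locus, trivialize the universal deformation of $E$ by a primitive of a fixed invariant differential. Then $\Def(f)$ is the product of $\Def(E)$ with the deformation functors of the germs. There are three kinds of special loci:
\begin{itemize}
    \item A smooth point of $C$ with ramification index $\mu$. The miniversal deformation is $x^\mu+a_{\mu-2}x^{\mu-2}+\dots+a_0$, with $\mu-1$ free parameters.
    \item A node between two noncontracted branches, with indices $\mu_1,\mu_2$. The substitutions in the proof of Proposition \ref{hull} give the miniversal deformation $c+P_1(x_1)+P_2(x_2)$ on $x_1x_2=s$. It has $\mu_1+\mu_2$ free parameters.
    \item A ghost $Z$. The hull is $R_Z[[c]]$, with $3h-2+n+\sum_i\mu_i$ variables.
\end{itemize}
In the Riemann--Hurwitz formula for $f$, these loci contribute $\mu-1$, $\mu_1+\mu_2$ and $2h-2+n+\sum_i\mu_i$ to the total $2g-2$. Counting also $\Def(E)$, we obtain a presentation of the hull of $\Def(f)$ with $2g-1+\sum_Zh_Z$ variables and the stated equations.

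By Lemma \ref{albanese}, it remains to divide by translations. If there is no ghost, the quotient is nonsingular of dimension $2g-2$. Otherwise, a translation adds the same constant to the parameter $c$ of each ghost. The quotient is then obtained by setting one of these parameters equal to zero.
\end{proof}

\subsection{Reducedness}\label{redsection}

\begin{proof}[Proof of Proposition \ref{allr}]
Let $D$ be a smooth curve of genus $r$, and let $C_0\to D$ be a connected cover of degree $d$ with exactly two simple branch points. Such a cover is obtained by assigning a $d$-cycle to one standard generator of $\pi_1(D)$, the identity to the others, and the same transposition to both branch points. The genus of $C_0$ is $d(r-1)+2$.

Attach a smooth curve $Z$ of genus $g-g(C_0)\geq2$ to a ramification point of $C_0$, at a non-Weierstrass point of $Z$. The resulting curve $C$ has a map $f\colon C\to D\subset X=J(D)$ contracting $Z$. This gives a point of $Y_{g,r,d}$. Let $s$ be the smoothing parameter of the node in its complete local ring. We show that $s^2=0$ and $s\neq0$.

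Choose a function on $X$ near $f(Z)$ which restricts to a local coordinate on $D$, and extend it to $\XX$. By composition, every deformation of $f$ gives a deformation of a germ $(U,F_0)$ with $n=1$ and $\mu=2$. Proposition \ref{hull} and Example \ref{fat} show that $s^2=0$.

In coordinates on $X$ centered at $f(Z)$, the map $f$ is given on the branch of $C_0$ at the node by power series divisible by $x^2$. Consider the first-order smoothing $xz=\varepsilon$ over $\C[\varepsilon]/(\varepsilon^2)$. Where $z\neq0$, we have $x^2=\varepsilon^2/z^2=0$. The same power series therefore glue with the constant map on $Z$ to a deformation of $f$. Hence $s\neq0$.
\end{proof}

For Theorem \ref{reduced}(3), we use the following case of \cite[Theorem 3.1]{Hun}.

\begin{theorem}[Huneke]\label{huneke}
Let $Q$ be a regular local ring and $\mathfrak{s}\subset Q$ an ideal generated by a regular sequence of length $n$. Let $\mathfrak{a}\subsetneq\mathfrak{s}$ be generated by $h\geq n$ elements, and set $\mathfrak{b}=(\mathfrak{a}:\mathfrak{s})$. If $\mathrm{ht}(\mathfrak{b})\geq h$ and $\mathrm{ht}(\mathfrak{b}+\mathfrak{s})\geq h+1$, then $\mathfrak{a}=\mathfrak{s}\cap\mathfrak{b}$, and $Q/\mathfrak{b}$ is Cohen--Macaulay of codimension $h$.
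\end{theorem}

\begin{proof}[Proof of Theorem \ref{reduced}]
Write $Y=Y_{g,1,d}$. Let $w_{i,j}\in\OO_B^h$ be the vector of coefficients of $z_i^{j-1}dz_i$ in $\omega_1,\dots,\omega_h$. With $a_{i,\mu_i}=1$, the equations (\ref{RZ}) read
\begin{equation}\label{vector}
\sum_{i=1}^n\sum_{j=1}^{\mu_i}a_{i,j}\,s_i^j\,w_{i,j}=0.
\end{equation}

(1) Given a point of $Y$, we can deform each ghost to a general smooth pointed curve. We can also move its image in $E$ to a general nearby point, and move the attaching points on the noncontracted components to nearby preimages. So the points whose ghosts are general and have all $\mu_i=1$ are dense in $Y$. At such a point, (\ref{vector}) is a linear system in the $s_i$ of constant rank $\min(h,n)$. Hence each $R_Z$ is regular.

\medskip
(2) The case $d=1$ is proven in \cite{COP,Dr}. The case $d\geq2$, $g\geq4$ is Proposition \ref{allr} for $r=1$. Now let $g\leq3$.

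If all ghosts have genus at most $1$, each $R_Z$ is defined by at most one equation. The local ring of $Y$ is then a complete intersection, and it is reduced by (1). If some ghost has genus $2$, there is exactly one noncontracted component $E'$, and it has genus $1$. The map $E'\to E$ is unramified. So the rings $R_Z$ are the same as for the degree one map $C\to E'$, and they are reduced by the case $d=1$.

The map $\M^{ct,q}_{g,1}(\mathcal{E},d)\to Y$ is faithfully flat with geometrically reduced fibers. Its source is thus reduced if and only if $Y$ is.

\medskip
(3) The ring in Theorem \ref{equations} is reduced if and only if each $R_Z$ is. The ring $R_Z$ depends only on $(Z,q_1,\dots,q_n)$ and the $\mu_i$. By attaching suitable smooth covers of $E$ to $Z$, we may therefore assume that $Z$ is the only ghost.

Write the local ring as $Q/\mathfrak{a}$, where $Q$ is a power series ring of dimension $2g-2+h$ and $\mathfrak{a}=(\rho_1,\dots,\rho_h)$. Set $\mathfrak{s}=(s_1,\dots,s_n)\supset\mathfrak{a}$. Since $Z$ is irreducible, a nearby map for which some $q_i$ is smoothed has no ghost. By Theorem \ref{equations}, the scheme $V(\mathfrak{a})\setminus V(\mathfrak{s})$ is thus empty, or regular of codimension $h$ in $\Spec Q$. There are three cases.

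\smallskip
\textit{Case $h\leq n$.} The locus $V(\mathfrak{s})$ has codimension $n\geq h$, so $\mathfrak{a}$ is a complete intersection. It is reduced by (1).

\smallskip
\textit{Case $h>n$ and all $\mu_i=1$.} Equation (\ref{vector}) is $Ms=0$, where $M$ is the $h\times n$ matrix with columns $w_{i,1}$. We may assume $\mathfrak{a}\neq\mathfrak{s}$. The ideal $\mathfrak{b}=(\mathfrak{a}:\mathfrak{s})$ defines the support of $\mathfrak{s}/\mathfrak{a}$, and it agrees with $\mathfrak{a}$ away from $V(\mathfrak{s})$. By Nakayama's lemma, $V(\mathfrak{b}+\mathfrak{s})$ is the locus in $V(\mathfrak{s})$ where $M$ has a nonzero kernel. On the analytic space defined by $Ms=0$, this locus is the image of $\{s\neq0\}$ under the projection forgetting $s$, whose fibers have positive dimension. Hence $\mathrm{ht}(\mathfrak{b}+\mathfrak{s})\geq h+1$ and $\mathrm{ht}(\mathfrak{b})\geq h$.

By Theorem \ref{huneke}, the ring $Q/\mathfrak{b}$ is Cohen--Macaulay of codimension $h$. None of its components lies in $V(\mathfrak{s})$, so it is generically reduced, and therefore reduced. Thus $\mathfrak{a}=\mathfrak{s}\cap\mathfrak{b}$ is radical.

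\smallskip
\textit{Case $h>n$ and, say, $\mu_1\geq2$.} The equations (\ref{vector}) are convergent, and reducedness is an open condition on an analytic space. So it suffices to find nonreduced points arbitrarily close to the origin. Take a point where $b\in B$ is general, $s=0$, $a_{1,1}=0$, $a_{1,2}\neq0$, and $a_{i,1}\neq0$ for $i\geq2$. Since $n+1\leq h$, the divisor $2q_1+q_2+\dots+q_n$ imposes independent conditions on differentials. Hence $w_{1,1},w_{1,2},w_{2,1},\dots,w_{n,1}$ are linearly independent at this point. By Nakayama's lemma, the equations (\ref{vector}) locally generate the ideal
$$(a_{1,1}s_1,\ s_1^2,\ s_2,\ \dots,\ s_n),$$
which is not radical.
\end{proof}

\subsection{Proof of Theorem \ref{strata}}\label{stratasection}

\begin{proof}[Proof of Theorem \ref{strata}]
We first choose the ghost, following the construction for curves in projective space in \cite{V2}. Fix a singularity type and a surface $S$ as in Theorem \ref{vakil}. Let $\iota\colon S\to\PP^k$ be the embedding by the complete linear system $|2K_S|$. We use Section \ref{term} with $X=\PP^k$ and $\Lambda=\C$. Since $H^1(S,2K_S)=0$, Lemma \ref{bundles} shows that $\Def(\iota)\to\Def(S)$ is smooth. By Proposition \ref{cut}, the functor $\Def(\iota|_Z)$ has the given type for a smooth curve $Z\in|mK_S|$ with $m\gg0$.

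Let $D=q_1+\dots+q_n$ be a reduced hyperplane section of $Z$. As $H^i(S,(2-m)K_S)=0$ for $i=0,1$, we have $h^0(Z,D)=k+1$. As $K_Z-D=(m-1)K_S|_Z$ is effective, we have $H^1(Z,D)\neq0$.

Attach a copy of $E$ to $Z$ at each $q_i$, and map the copies identically to $E$. This gives a point of $Y_{h+n,1,n}$ with a single ghost and all $\mu_i=1$. The equations are $Ms=0$ as above. Here $M$ represents the connecting map $H^0(\OO_D(D))\to H^1(\OO)$ for the family $\mathcal{Z}\to B$. After any base change, its kernel is $H^0(\OO(D))$ modulo constants, and its cokernel is $H^1(\OO(D))$.

By row and column operations, $M$ is the direct sum of an identity matrix and a matrix $M'$ which has $k$ columns and vanishes at the origin. The complete local ring of $Y_{h+n,1,n}$ is therefore
$$\widehat{\OO}_B[[s'_1,\dots,s'_k,\tau_1,\dots,\tau_N]]/(M's').$$
The equations have no linear terms. So the stratum $Y^{[e]}_{h+n,1,n}$ through our point is cut out by their partial derivatives. These are the entries of $M'$ and of the vectors $(\partial_\xi M')s'$, where $\xi$ runs over the coordinate directions on $B$.

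We claim that the entries of the vectors $(\partial_\xi M')s'$ generate the ideal $(s'_1,\dots,s'_k)$. By Nakayama's lemma, it suffices to find, for each nonzero $s'\in\C^k$, a tangent vector $\xi\in H^1(Z,T_Z(-D))$ with $(\partial_\xi M')(0)\,s'\neq0$. The vector $s'$ corresponds to a nonconstant function $G\in H^0(Z,D)$. The class $(\partial_\xi M')(0)\,s'\in H^1(Z,D)$ is the obstruction to extending $G$ in the direction $\xi$. Up to sign, this obstruction is the image of $\xi$ under
$$dG\colon T_Z(-D)\to\OO_Z(D).$$
A nonzero map of line bundles on a curve is surjective on $H^1$. Since $H^1(Z,D)\neq0$, the claim follows.

The stratum thus has the singularity type of the subscheme $\{M'=0\}\subset B$. This subscheme parametrizes the deformations of $(Z,q_1,\dots,q_n)$ to which all sections of $\OO(D)$ extend. Choose coordinates on $\PP^k$ so that $D$ is cut out by the first one. A deformation of $\iota|_Z$ is then the same as a point of $\{M'=0\}$ together with extensions of the other $k$ coordinates to sections of $\OO(D)$. Over $\{M'=0\}$, the sections of $\OO(D)$ form a vector bundle compatible with base change. So $\Def(\iota|_Z)$ is smooth over $\{M'=0\}$, and the stratum has the given type.
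\end{proof}

\section{The fiber product of the Prym map with a product locus}\label{prymsection}

We use two known facts. The first is the first-order variation of periods at a node \cite{Ya,HN}. Let $q_+,q_-$ be the two branches at a node of a curve of compact type. In plumbing coordinates, the derivative of the period matrix with respect to the smoothing parameter of this node is a constant multiple of the symmetric form
\begin{equation}\label{variation}
(\omega,\omega')\mapsto\omega(q_+)\,\omega'(q_-)+\omega(q_-)\,\omega'(q_+)
\end{equation}
on holomorphic differentials.

The second is a consequence of Mumford's description of the singularities of Prym theta divisors \cite[\S7]{Mu}. If the Prym variety of a connected \'etale double cover of a smooth curve is decomposable as a principally polarized abelian variety, then the base curve is hyperelliptic.

\begin{proof}[Proof of Theorem \ref{prym}]
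We may assume that $g_2\geq2$. Let $C_1$ be a hyperelliptic curve of genus $g_1+1$, with distinct Weierstrass points $p,p'$. Let $\widetilde{C}_1\to C_1$ be the \'etale double cover defined by $\eta=\OO(p-p')$, and let $X_1$ be its Prym variety. The anti-invariant differentials on $\widetilde{C}_1$ are the sections of $K_{C_1}+\eta$. They all vanish over $p$, since
$$h^0(K_{C_1}+\eta-p)=h^0(K_{C_1}-p')=g_1=h^0(K_{C_1}+\eta).$$

Attach smooth curves $C_2,\dots,C_k$ of genera $g_2,\dots,g_k$ at distinct points of $C_1$, gluing a non-Weierstrass point $q\in C_2$ to $p$. The resulting stable curve $C$ has genus $g+1$. It has an \'etale double cover $\widetilde{C}$, obtained by attaching two copies of each of $C_2,\dots,C_k$ to $\widetilde{C}_1$. The curve $\widetilde{C}$ is of compact type. The cover defines a point of $\widetilde{\mathcal{R}}_{g+1}$, with Prym variety
$$X_1\times J(C_2)\times\dots\times J(C_k).$$

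Since the cover is \'etale, its deformation space is that of $C$. Near our point, the fiber product is the subspace $Y$ of this deformation space on which the off-diagonal blocks of the Prym period matrix vanish. Let $s$ be the smoothing parameter of the node at $p$. We show that $s$ is a nonzero nilpotent on $Y$.

The direction $\partial/\partial s$ smooths the two nodes of $\widetilde{C}$ over $p$. At each of them, all anti-invariant differentials vanish on the branch of $\widetilde{C}_1$. By (\ref{variation}), the derivative of the Prym period matrix in this direction is zero. So $\partial/\partial s$ is tangent to $Y$, and $s\neq0$ in the local ring of $Y$.

Suppose that $s$ is not nilpotent. Then $C$ is a limit of points of $Y$ with $s\neq0$. Passing to a subsequence, we may assume that the set $T\subset\{2,\dots,k\}$ of indices of the smoothed nodes is constant. It contains $2$. Each curve in the sequence has a smooth component $C'$, and these components converge to
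$$C_T=C_1\cup\bigcup_{j\in T}C_j.$$
The Prym period matrix of the cover of $C'$ consists of the blocks indexed by $\{1\}\cup T$. It is block diagonal with at least two blocks, so $C'$ is hyperelliptic by Mumford's theorem.

The hyperelliptic involutions specialize to an involution of the stable curve $C_T$ whose quotient has genus $0$. It cannot exchange two components, as they all have positive genus. Hence it fixes the node joining $C_1$ and $C_2$, and it restricts to a hyperelliptic involution of $C_2$. This makes $q$ a Weierstrass point, a contradiction.
\end{proof}

\end{document}
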